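\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ot}{\operatorname{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Id}{\operatorname{Id}}

\title[Independence of tensor spectra]{Independence of the spectra of natural
Laplacians on compact flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

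\begin{document}

\begin{abstract}
We study the implications among the isospectralities of the Laplacians acting on
the various tensor bundles of a closed Riemannian manifold. We show that the only
implications valid in all large dimensions are those coming from linear relations
in the representation ring, and that this remains so for flat manifolds. In
particular, given finitely many irreducible tensor types and, for each of them, an
equivalence relation on $\{1,\dots,r\}$, there are $r$ flat metrics on a single
closed manifold whose isospectrality relations are the given ones.

For the Hodge-Laplace operator we control all degrees at once. Flat $n$-manifolds,
orientable or not, are $p$-isospectral if and only if they are
$(n-p)$-isospectral. Furthermore, for every finite set $I$ and every large $n$,
there is a pair that is $p$-isospectral exactly when $p\in I$ or $n-p\in I$.
Finally, in any bounded range of degrees, we determine how $p$-isospectrality and
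$\tau_p$-representation equivalence can be combined by flat manifolds with the same
Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$ and let
$\tau$ be a finite dimensional representation of $\Ot(n)$. The orthonormal frame
bundle and $\tau$ define a vector bundle $E_\tau\to M$ with a Levi-Civita
connection. Let $\Delta_\tau$ be the Lichnerowicz Laplacian on $E_\tau$ and let
\[
Z_\tau(g)(t)=\tr e^{-t\Delta_\tau},\qquad t>0,
\]
be its heat trace. One may use $\nabla^*\nabla$ instead of $\Delta_\tau$ throughout
the paper, since the two operators agree when $g$ is flat. Two $n$-manifolds are
called \emph{$\tau$-isospectral} if the operators $\Delta_\tau$ have the same
spectrum, that is, the same heat trace. For the $p$-exterior representation $\tau_p$
one gets the Hodge-Laplace operator on $p$-forms, and one speaks of
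\emph{$p$-isospectral} manifolds.

A partition $\lambda$ determines, for each $n\ge2|\lambda|$, an irreducible
representation $[\lambda]$ of $\Ot(n)$ on traceless tensors of rank $|\lambda|$.
We let $\mathcal R_N$ be the $\Q$-vector space with basis
$\{[\lambda]:|\lambda|\le N\}$. A \emph{tensor type} of rank at most $N$ is an
element of $\mathcal R_N$ with coefficients in $\N_0$. It defines a bundle on every
Riemannian manifold of dimension $n\ge2N$. Examples are the $p$-forms
$\tau_p=[1^p]$, the traceless symmetric tensors $[k]$ and the Weyl tensors $[2,2]$.
Since $Z_\tau$ is additive in $\tau$, a linear relation among tensor types gives an
implication among the corresponding isospectralities. The problem we address is
whether there are any other implications.

Sunada's method \cite{Su} gives no information here, as it produces manifolds that
are $\tau$-isospectral for every $\tau$. Gordon \cite{Go} showed that
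$0$-isospectrality does not imply $1$-isospectrality, and Ikeda \cite{Ik} gave lens
spaces that are isospectral in the degrees $0,\dots,p$ and not in degree $p+1$.
Other sets of degrees were found among lens spaces by computer, in \cite{GM} and
\cite{La}. Not every set occurs in that class, because spherical space forms that
are isospectral in degrees $p-1$ and $p+1$ are isospectral in degree $p$
\cite[Cor.~1.2]{LMR}. In negative curvature, Bartel and Page \cite{BP} have
hyperbolic $3$-orbifolds that are $0$-isospectral and not $1$-isospectral.

The work closest to ours is that of Miatello and Rossetti \cite{MR1}, \cite{MR2},
who gave many pairs of flat manifolds that are $p$-isospectral for some $p$ only,
for instance exactly for odd $p$ (see also \cite{GR}, \cite{Gi} and
\cite[\S4]{LMR}). These examples rely on particular coincidences, such as the
integral zeros of Krawtchouk polynomials. To our knowledge, it was not known whether
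an arbitrary pattern can occur, either for forms or for more general tensors.

In this paper we show that it can, as soon as the dimension is large enough.

\begin{thm}\label{thm:main}
Let $N\ge1$ and let $\ell_1,\dots,\ell_r:\mathcal R_N\to\Q$ be arbitrary linear
forms. For every sufficiently large $n$ there exist a closed connected orientable
$n$-manifold $M$, flat metrics $g_1,\dots,g_r$ on $M$ with the same Levi-Civita
connection, and a nonzero function $h(t)=\sum_{\mu>0}h_\mu e^{-\mu t}$, such that
\begin{equation}\label{eq:main}
Z_\tau(g_i)-Z_\tau(g_j)=\big(\ell_i(\tau)-\ell_j(\tau)\big)\,h
\end{equation}
for all $i,j$ and every tensor type $\tau$ of rank at most $N$. In particular,
$g_i$ and $g_j$ are $\tau$-isospectral if and only if $\ell_i(\tau)=\ell_j(\tau)$.
\end{thm}

This answers the problem above.

\begin{coro}\label{coro:main}
Let $N\ge1$.
\begin{enumerate}
\item[(i)] For each partition $\lambda$ with $|\lambda|\le N$, let $\sim_\lambda$ be
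any equivalence relation on $\{1,\dots,r\}$. In every large dimension there are flat
metrics $g_1,\dots,g_r$ on one closed manifold such that $g_i$ and $g_j$ are
$[\lambda]$-isospectral if and only if $i\sim_\lambda j$.

\item[(ii)] For tensor types $\eta_1,\dots,\eta_m,\eta$ of rank at most $N$, the
following are equivalent.
\begin{enumerate}
\item[(a)] $\eta$ is a rational linear combination of $\eta_1,\dots,\eta_m$.
\item[(b)] For every $n\ge2N$, closed Riemannian $n$-manifolds that are
$\eta_i$-isospectral for all $i$ are $\eta$-isospectral.
\item[(c)] For infinitely many $n$, the assertion in {\rm(b)} holds for flat
$n$-manifolds.
\end{enumerate}
\end{enumerate}
\end{coro}

Thus, for any $N\ge4$, the spectrum on Weyl tensors is not determined by the spectra
on all the other irreducible bundles of rank at most $N$. The same is true of the
spectrum on functions.

For differential forms we can say what happens in every degree $0\le p\le n$.

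\begin{thm}\label{thm:forms}
{\rm(i)} Two compact flat $n$-manifolds, orientable or not, are $p$-isospectral if
and only if they are $(n-p)$-isospectral.

{\rm(ii)} Let $I\subset\N_0$ be any finite set. For every sufficiently large $n$
there are two flat metrics on a closed orientable $n$-manifold that are
$p$-isospectral if and only if $p\in I$ or $n-p\in I$.
\end{thm}

Following Pesce \cite{Pe}, two Bieberbach groups
$\Gamma_1,\Gamma_2\subset G=\Iso(\R^n)$ are called \emph{$\tau_p$-equivalent} if
every irreducible unitary representation of $G$ whose restriction to $\Ot(n)$
contains $\tau_p$ has the same multiplicity in $L^2(\Gamma_1\backslash G)$ as in
$L^2(\Gamma_2\backslash G)$. This implies $p$-isospectrality. Some further
restrictions were found in \cite[\S4]{LMR}. We show that they form a complete list.

\begin{thm}\label{thm:equiv}
Let $E\subset I\subset\{0,\dots,N\}$ and set $E'=E\cup\{-1\}$. The following are
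equivalent.
\begin{enumerate}
\item[(a)] In every large dimension there are two compact flat manifolds with the
same Betti numbers which, for $0\le p\le N$, are $p$-isospectral exactly when
$p\in I$ and have $\tau_p$-equivalent Bieberbach groups exactly when $p\in E$.
\item[(b)] If $p\in I$ and at least one of $p-1$, $p+1$ lies in $E'$, then $p\in E$.
If both $p-1$ and $p+1$ lie in $E'$, then $p\in E$.
\end{enumerate}
\end{thm}

Our main tool is the multiplicity formula of \cite{MR1}, which writes $Z_\tau$ as a
sum over the holonomy group of traces $\tr\tau(B)$ times theta functions. As in
\cite{MR1}, we keep the rotational parts fixed and change the translational parts.
The new point is to choose the translations by means of Ramanujan sums, so that all
the theta functions remain unchanged except those attached to the generators of some
prescribed cyclic subgroups. This takes many extra dimensions, on which the holonomy
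acts trivially. Their effect on the traces is then cancelled by adding further
rotations, whose order has been fixed beforehand.

The results concern large dimensions only, and our bound on $n$ is very large. Some
bound is necessary (see Remark~\ref{rem:fixed}). We do not determine the patterns
that occur in a given dimension.

\section{General setting and preliminaries}

We write $\mathrm e(x)=e^{2\pi ix}$ and $\Z_q=\Z/q\Z$. For $B\in\Ot(n)$ we set
\[
P_B(z)=\det(\Id+zB)=\sum_{p=0}^n e_p(B)z^p,\qquad e_p(B)=\tr\tau_p(B).
\]

\subsection{Characters of tensor representations}\label{subsec:char}
By Weyl's determinantal formula (\cite[Ch.~VII, \S9]{We}, see also \cite{KT}), for
each partition $\lambda$ there is a symmetric function $o_\lambda$, independent of
$n$, with the following properties. For $n\ge2|\lambda|$ and $B\in\Ot(n)$, the trace
of $B$ on $[\lambda]$ is the value of $o_\lambda$ at the eigenvalues of $B$.
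Moreover, $o_\lambda$ is the Schur function $s_\lambda$ plus terms of lower degree.

Hence the $o_\lambda$ are linearly independent, and for $|\lambda|\le N$ they are
polynomials in the first $N$ elementary symmetric functions. We obtain an
\emph{injective} linear map $\mathcal R_N\to\Q[y_1,\dots,y_N]$,
$\tau\mapsto f_\tau$, such that
\begin{equation}\label{eq:ftau}
\tr\tau(B)=f_\tau\big(e_1(B),\dots,e_N(B)\big)\qquad(B\in\Ot(n),\ n\ge2N).
\end{equation}

\subsection{Heat traces of flat manifolds}
By Bieberbach's theorem, any compact flat manifold has the form $T/F$, where
$T=\R^n/\Lambda$ is a flat torus and $F$ is a finite group acting freely by
isometries $x\mapsto B_fx+b_f$. The sections of $E_\tau$ are the $F$-invariant
elements of $C^\infty(T)\otimes V_\tau$, and $\Delta_\tau$ acts on the first factor.
Averaging over $F$ and using that the characters of $\Ot(n)$ are real, one gets
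(cf.\ \cite[Thm.~3.1]{MR1})
\begin{equation}\label{eq:heat}
Z_\tau=\frac1{|F|}\sum_{f\in F}\tr\tau(B_f)\,\vartheta_f,\qquad
\vartheta_f(t)=\sum_{v\in\Lambda^*:\,B_fv=v}\mathrm e(v\cdot b_f)\,e^{-4\pi^2\|v\|^2t}.
\end{equation}
Here $\Lambda^*$ is the dual lattice. The function $\vartheta_f$ is multiplicative
with respect to products of tori.

The next proposition uses Poisson summation as in \cite{MR2}.

\begin{prop}\label{prop:det}
Two compact flat $n$-manifolds are $\tau$-isospectral if and only if they are
$(\tau\otimes\det)$-isospectral.
\end{prop}

\begin{proof}
Let $V_f=\ker(B_f-\Id)$ and $k_f=\dim V_f$. Then $\Lambda_f=\Lambda^*\cap V_f$ is a
lattice in $V_f$. If $b_f^+$ is the orthogonal projection of $b_f$ to $V_f$, Poisson
summation in $V_f$ gives
\[
\vartheta_f(t)=\frac{(4\pi t)^{-k_f/2}}{\vol(V_f/\Lambda_f)}
\sum_{u\in\Lambda_f^*}e^{-\|u+b_f^+\|^2/4t}.
\]
Therefore
\[
Z_\tau(t)=\sum_{k,l}a_{k,l}(\tau)\,t^{-k/2}e^{-l^2/4t},\qquad
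a_{k,l}(\tau)=\sum_{f:\,k_f=k}c_{f,l}\,\tr\tau(B_f),
\]
where $0\le k\le n$, $l$ runs over a discrete subset of $[0,\infty)$, and the
numbers $c_{f,l}\ge0$ do not depend on $\tau$. The sums $\sum_{l\le x}c_{f,l}$ grow
polynomially in $x$.

The function $Z_\tau$ determines the coefficients $a_{k,l}(\tau)$. Indeed, if a
series of this kind has a nonzero coefficient and $l$ is the smallest value for which
this happens, then as $t\to0$ its sum is $e^{-l^2/4t}$ times a nonzero polynomial in
$t^{-1/2}$, up to an error $O(e^{-(l^2+\varepsilon)/4t})$.

Now $\det B_f=(-1)^{n-k_f}$, since the nonreal eigenvalues of $B_f$ come in
conjugate pairs. Thus $a_{k,l}(\tau\otimes\det)=(-1)^{n-k}a_{k,l}(\tau)$, and the
assertion follows.
\end{proof}

\begin{rem}\label{rem:fixed}
For fixed $n$, the matrices $B_f$ lie in finitely many conjugacy classes of
$\Ot(n)$, because their characteristic polynomials are products of cyclotomic
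polynomials. Choose finitely many representations whose characters span the
restrictions of all characters to these classes. By \eqref{eq:heat}, flat
$n$-manifolds that are isospectral for these representations are $\tau$-isospectral
for every $\tau$. Hence, in Theorem~\ref{thm:main}, $n$ has to grow with $N$.
\end{rem}

\subsection{Isometries with prescribed traces}\label{subsec:blocks}
From now on we fix $N\ge1$ and we set
\[
L=2N+2,\qquad q=6\cdot L!\,.
\]
Let $\omega=\mathrm e(1/3)$ and let $H=\C/\Z[\omega]$ be the hexagonal torus. For
$1\le d\le L$ we consider the linear isometries
\[
A(x_1,\dots,x_d)=(\zeta x_d,x_1,\dots,x_{d-1})
\]
of the following tori.
\begin{itemize}
\item \emph{Hexagonal blocks of size $d$.} The torus is $H^d$ and $\zeta=\pm\omega$.
For real $z$ we have $P_A(z)=|1-\zeta(-z)^d|^2$, so the two choices of $\zeta$ give
the two polynomials $1\pm z^d+z^{2d}$. Since $A^d=\zeta\Id$, the map $A$ fixes no
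nonzero vector of $\C^d$.
\item \emph{Cubic blocks of size $d$.} The torus is $(\R/\Z)^d$ and
$\zeta=(-1)^{d+1}$. Here $P_A(z)=1+z^d$.
\end{itemize}

\begin{defi}
A linear isometry $A$ of a flat torus is \emph{admissible} if it is a direct
product, possibly empty, of blocks. It is \emph{hexagonal} if all these blocks are
hexagonal.
\end{defi}

If $A$ is admissible then $A^q=\Id$, $\det A=1$, and $P_A$ is palindromic and
positive on $[0,\infty)$.

The following lemma is a variant of the factorization of power series that is
familiar from big Witt vectors.

\begin{lemma}\label{lem:witt}
Let $U\in1+z\Z[[z]]$.
\begin{enumerate}
\item[(i)] There is a hexagonal $A$ with $P_A\equiv U\pmod{z^{L+1}}$.
\item[(ii)] For every large $D$, there is a hexagonal $A$ acting on $H^D$ with
$P_A\equiv U\pmod{z^{N+1}}$.
\item[(iii)] In every large dimension, there is an admissible $A$ with
$P_A\equiv U\pmod{z^{N+1}}$.
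\end{enumerate}
\end{lemma}

\begin{proof}
We start with the empty product. Suppose that $P_A\equiv U\pmod{z^d}$ with
$1\le d\le L$. Then $U/P_A\equiv1+cz^d\pmod{z^{d+1}}$ for some $c\in\Z$. Adding
$|c|$ hexagonal blocks of size $d$, with the sign of $c$, we get the congruence
modulo $z^{d+1}$. This proves (i).

Blocks of sizes $N+1$ and $N+2$ do not change $P_A$ modulo $z^{N+1}$, and every
large integer is a sum of copies of $N+1$ and $N+2$. Adding hexagonal blocks of
these sizes gives (ii), and adding cubic ones gives (iii).
\end{proof}

\section{The basic construction}\label{sec:construction}

We fix the following notation for this section:
\[
s\ge1,\qquad F=\Z_q^s,\qquad K=s\,q^{s+1},\qquad T^K=\R^K/\Z^K.
\]
Let $\varepsilon_1,\dots,\varepsilon_s$ be the canonical basis of $F$. We call
$f\in F$ \emph{special of type $a$} if $f=k\varepsilon_a$ with $k\in\Z_q^\times$.
For the translation of $T^K$ by $b=(b_1,\dots,b_K)$, the function in \eqref{eq:heat}
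is
\[
\vartheta[b]=\prod_{i=1}^K\theta(b_i),\qquad
\theta(x)=\sum_{m\in\Z}\mathrm e(mx)\,e^{-4\pi^2m^2t}.
\]
It depends only on the multiset of coordinates of $b$.

\begin{lemma}\label{lem:translations}
There are injective homomorphisms $b_S:F\to T^K$, one for each subset
$S\subset\{1,\dots,s\}$, and two functions $\vartheta^+,\vartheta^-$ of $t$, with
the following properties.
\begin{enumerate}
\item[(i)] If $f$ is not special, then $\vartheta[b_S(f)]$ does not depend on $S$.
\item[(ii)] If $f$ is special of type $a$, then $\vartheta[b_S(f)]$ equals
$\vartheta^+$ when $a\in S$, and $\vartheta^-$ when $a\notin S$.
\item[(iii)] $\vartheta^+-\vartheta^-\sim2q^se^{-4\pi^2t}$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Ramanujan sum $c(x)=\sum_{k\in\Z_q^\times}\mathrm e(kx/q)$, for
$x\in\Z_q$. It is an integer, $|c(x)|<q$, and $c(kx)=c(x)$ for $k\in\Z_q^\times$.
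Furthermore
\begin{equation}\label{eq:ram}
\sum_{x\in\Z_q}c(x)=0,\qquad \sum_{x\in\Z_q}c(x)\cos(2\pi x/q)=q.
\end{equation}
For $\xi=(\xi_1,\dots,\xi_s)\in\Z_q^s$ we set
\[
m_S(\xi)=sq+\sum_{a\in S}c(\xi_a).
\]
These are positive integers, and their sum is $K$ by \eqref{eq:ram}. Let $b_S$ be
the homomorphism whose coordinates are the characters $f\mapsto\xi\cdot f/q\in\R/\Z$,
each repeated $m_S(\xi)$ times. It is injective, since every character of $F$ occurs.

(i) The multiset of coordinates of $b_S(f)$ is a measure on $\frac1q\Z/\Z$, with
Fourier coefficients $\sum_\xi m_S(\xi)\,\mathrm e(j\,\xi\cdot f/q)$, $j\in\Z_q$. By
orthogonality,
\[
\sum_{\xi}c(\xi_a)\,\mathrm e(j\,\xi\cdot f/q)
=q^s\cdot\#\{k\in\Z_q^\times:\ jf=-k\varepsilon_a\}.
\]
If $jf=-k\varepsilon_a$ with $k$ a unit, then the $a$-th coordinate shows that $j$ is
a unit, so $f$ is special. Hence, for nonspecial $f$, the Fourier coefficients do not
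depend on $S$.

(ii) Let $f=k\varepsilon_a$ with $k$ a unit. The number of coordinates of $b_S(f)$
equal to $x/q$ is the sum of $m_S(\xi)$ over the $\xi$ with $\xi_a=k^{-1}x$. By
\eqref{eq:ram}, this number is $q^{s-1}(sq+c(x))$ if $a\in S$, and it is $sq^s$ if
$a\notin S$. Thus (ii) holds with
\[
\vartheta^-=\prod_{x\in\Z_q}\theta(x/q)^{sq^s},\qquad
\vartheta^+=\vartheta^-\prod_{x\in\Z_q}\theta(x/q)^{q^{s-1}c(x)}.
\]

(iii) As $t\to\infty$, we have $\vartheta^-\to1$ and
$\log\theta(x)=2\cos(2\pi x)e^{-4\pi^2t}+O(e^{-8\pi^2t})$. By \eqref{eq:ram},
$\log(\vartheta^+/\vartheta^-)=2q^se^{-4\pi^2t}+O(e^{-8\pi^2t})$.
\end{proof}

We now add the rotational parts. It is essential that $K$ depends only on $q$ and
$s$, and not on the isometries in the next statement.

\begin{prop}\label{prop:construction}
Let $A_0$ be an admissible isometry of a torus $T_0$ and let $A_1,\dots,A_s$ be
hexagonal isometries of the same torus $H^D$, with $D\ge0$. Set $n=K+\dim T_0+2Ds$.
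Then there exist a closed connected orientable $n$-manifold $M$, flat metrics $g_S$
on $M$ with the same Levi-Civita connection, for $S\subset\{1,\dots,s\}$, matrices
$B_1,\dots,B_s\in\Ot(n)$ with
\begin{equation}\label{eq:PB}
P_{B_a}(z)=(1+z)^{K+2D(s-1)}\,P_{A_0}(z)\,P_{A_a}(z),
\end{equation}
and a nonzero function $h(t)=\sum_{\mu>0}h_\mu e^{-\mu t}$, such that
\begin{equation}\label{eq:difference}
Z_\tau(g_S)-Z_\tau(g_\emptyset)=h\,\sum_{a\in S}\tr\tau(B_a)
\end{equation}
for every $S$ and every representation $\tau$ of $\Ot(n)$.
\end{prop}

\begin{proof}
Let $T'=T_0\times(H^D)^s$. Let $B_a'$ be the isometry of $T'$ that acts by $A_0$ on
$T_0$, by $A_a$ on the $a$-th copy of $H^D$, and trivially on the other copies. These
isometries commute and their orders divide $q$, so $\varepsilon_a\mapsto B_a'$
defines an action $\rho$ of $F$ on $T'$. For each $S$, we let $F$ act on
$T^K\times T'$ by
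\[
f\cdot(x,y)=\big(x+b_S(f),\,\rho(f)y\big).
\]
This action is free, since $b_S$ is injective, and it preserves the orientation. Let
$M_S$ be the flat quotient. The rotational part of $\varepsilon_a$ is
$B_a=\Id_K\oplus B_a'$, which satisfies \eqref{eq:PB}.

We first compare the heat traces. The term of $f$ in \eqref{eq:heat} is
\[
q^{-s}\,\tr\tau\big(\Id_K\oplus\rho(f)\big)\;\vartheta[b_S(f)]\;\Theta_{\rho(f)},
\]
where $\Theta_{\rho(f)}(t)=\sum e^{-4\pi^2\|v\|^2t}$, the sum being over the vectors
of the dual lattice of $T'$ that are fixed by $\rho(f)$. If $f$ is not special, this
term does not depend on $S$, by Lemma~\ref{lem:translations}(i).

Let $f=k\varepsilon_a$ be special. The matrix $B_a^k$ has the same fixed vectors as
$B_a$. It also has the same characteristic polynomial, because this polynomial is
rational and its roots are $q$-th roots of unity. Thus $B_a^k$ and $B_a$ are
conjugate in $\Ot(n)$. Since $A_a$ fixes no nonzero vector, $\Theta_{\rho(f)}$ is the
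product of the theta function of the vectors fixed by $A_0$ and $s-1$ copies of the
heat trace of $H^D$. This product $\Theta$ depends neither on $a$ nor on $k$. By
Lemma~\ref{lem:translations}(ii), we obtain \eqref{eq:difference} with
\[
h=q^{-s}\,|\Z_q^\times|\;\Theta\cdot(\vartheta^+-\vartheta^-).
\]
This is a series of exponentials, and $h\sim2|\Z_q^\times|e^{-4\pi^2t}$ as
$t\to\infty$ by Lemma~\ref{lem:translations}(iii). Hence $h$ is nonzero and has no
constant term.

It remains to show that the $M_S$ are affinely diffeomorphic. Let
$\Lambda_S\subset\R^K$ be the preimage of $b_S(F)$. It is a lattice, with an
epimorphism $\phi_S:\Lambda_S\to F$, and $M_S=(\R^K\times T')/\Lambda_S$, where $u$
acts by $(x,y)\mapsto(x+u,\rho(\phi_S(u))y)$. In a basis of $\Lambda_S$, the map
$\phi_S$ is given by an $s\times K$ matrix over $\Z_q$ whose rows are part of a basis
of $\Z_q^K$. Since $K>s$, this matrix can be completed to an element of
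$\SL_K(\Z_q)$, and that element lifts to $\SL_K(\Z)$. So $\Lambda_S$ has a basis in
which $\phi_S$ is the reduction modulo $q$ of the first $s$ coordinates. The linear
map of $\R^K$ that matches these bases for $\Lambda_\emptyset$ and $\Lambda_S$
induces an affine diffeomorphism $M_\emptyset\to M_S$. We take $M=M_\emptyset$ and we
let $g_S$ be the pullback of the metric of $M_S$.
\end{proof}

\begin{exam}
The mechanism can be seen in dimension $10$, with $6$ in place of $q$. The Ramanujan
sum modulo $6$ takes the values $2,1,-1,-2,-1,1$. Its positive and negative parts
give two points of order $6$ in $\R^4/\Z^4$,
\[
b=\tfrac16(0,0,1,5),\qquad b'=\tfrac16(2,3,3,4).
\]
For $j=0,2,3,4$, the points $jb$ and $jb'$ have the same coordinates up to order. On
the other hand, $\vartheta[\pm b]\neq\vartheta[\pm b']$, since the sums of the
cosines $\cos 2\pi b_i$ and $\cos 2\pi b_i'$ are $3$ and $-3$.

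Let $M$ and $M'$ be the quotients of $(\R^4/\Z^4)\times H^3$ by the cyclic groups
generated by $(x,y)\mapsto(x+b,\omega y)$ and by $(x,y)\mapsto(x+b',\omega y)$. By
\eqref{eq:heat}, they are $p$-isospectral if and only if $z^p$ does not occur in
\[
(1+z)^4(1-z+z^2)^3=1+z+3z^3+3z^4+3z^6+3z^7+z^9+z^{10},
\]
that is, exactly for $p=2,5,8$.
\end{exam}

\section{Tensor case}

In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{coro:main}. For
$c\in\Z^N$, let $\ev_c$ be the linear form $\tau\mapsto f_\tau(c)$ on $\mathcal R_N$
(see Subsection~\ref{subsec:char}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\tau\mapsto f_\tau$ is injective, and a polynomial vanishing on $\Z^N$ is
zero. Hence the forms $\ev_c$ span the dual of $\mathcal R_N$. So there are a
nonempty finite set $X\subset\Z^N$, an integer $m\ge1$ and integers $n_{i,c}$ such
that
\[
m\,\ell_i=\sum_{c\in X}n_{i,c}\ev_c\qquad(1\le i\le r).
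\]
Choose an integer $R>\max|n_{i,c}|$. Let $c_1,\dots,c_s$ be a list in which each
element of $X$ appears $2R$ times. For each $i$, choose $S_i\subset\{1,\dots,s\}$
that contains, for every $c\in X$, exactly $R+n_{i,c}$ of the indices $a$ with
$c_a=c$. Then
\begin{equation}\label{eq:Si}
\sum_{a\in S_i}\ev_{c_a}-\sum_{a\in S_j}\ev_{c_a}=m(\ell_i-\ell_j).
\end{equation}

Write $c_a=(c_{a,1},\dots,c_{a,N})$. By Lemma~\ref{lem:witt}(ii), there are $D$ and
hexagonal isometries $A_1,\dots,A_s$ of $H^D$ with
\[
P_{A_a}(z)\equiv1+c_{a,1}z+\dots+c_{a,N}z^N\pmod{z^{N+1}}.
\]
Now $K=sq^{s+1}$ and $D$ are fixed. By Lemma~\ref{lem:witt}(iii), in every large
dimension there is an admissible $A_0$ with
\[
P_{A_0}(z)\equiv(1+z)^{-K-2D(s-1)}\pmod{z^{N+1}}.
\]
We apply Proposition~\ref{prop:construction} to these data. The dimension $n$ can be
any sufficiently large integer, and we take $n\ge2N$. By \eqref{eq:PB}, we have
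$(e_1(B_a),\dots,e_N(B_a))=c_a$. Thus $\tr\tau(B_a)=\ev_{c_a}(\tau)$ for every tensor
type of rank at most $N$, by \eqref{eq:ftau}. Setting $g_i=g_{S_i}$, equations
\eqref{eq:difference} and \eqref{eq:Si} give \eqref{eq:main}, with $mh$ in place of
$h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:main}]
(i) For each $\lambda$, number the classes of $\sim_\lambda$ and let
$\ell_i([\lambda])$ be the number of the class of $i$. Then apply
Theorem~\ref{thm:main}.

(ii) The additivity of $Z_\tau$ shows that (a) implies (b), and clearly (b) implies
(c). If (a) fails, there is a linear form $\ell_1$ on $\mathcal R_N$ that vanishes on
$\eta_1,\dots,\eta_m$ and not on $\eta$. With $\ell_2=0$, Theorem~\ref{thm:main}
gives a counterexample in every large dimension, so (c) fails.
\end{proof}

\section{Exterior case}

Theorem~\ref{thm:main} says nothing about the degrees $N<p<n-N$. To prove
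Theorem~\ref{thm:forms} we must avoid accidental isospectralities there, and we do so
by making the relevant traces positive. We use a theorem of Poincar\'e, which is the
case of two variables of P\'olya's theorem \cite[Thm.~56]{HLP}:
\begin{quote}
If a real polynomial $f$ is positive on $[0,\infty)$ then, for every large $v$, the
coefficient of $x^j$ in $(1+x)^vf(x)$ is positive for all $0\le j\le v+\deg f$.
\end{quote}
The next lemma is a version with gaps, of the kind studied by Handelman \cite{Ha}.

\begin{lemma}\label{lem:positive}
Let $a\ge2$ and let $W_0\in\Z[z]$ be palindromic and positive on $[0,\infty)$.
Assume that its coefficients are nonnegative in the degrees $0,\dots,a-1$ and
positive in the degrees $a,\dots,2a-1$. Then, for every large $m$, there is a product
$Q$ of factors $1+z^a$ and $1+z^{a+1}$ such that $W_0Q$ has degree $m$ and has
positive coefficients in all degrees $p$ with $a\le p\le m-a$.
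\end{lemma}

\begin{proof}
For a polynomial $W$ and $\nu\in\Z_a$, let $W^{(\nu)}$ be the sum of the terms of $W$
whose exponent is congruent to $\nu$ modulo $a$. By hypothesis, each $W_0^{(\nu)}$ is
nonzero and its lowest coefficient is positive. Since $W_0$ is palindromic, the
highest coefficient of each $W_0^{(\nu)}$ is positive too. So there is $\delta>0$
such that $W_0^{(\nu)}(x)>0$ for all $\nu$ and all $x>0$ outside $[\delta,1/\delta]$.

Let $W_1=W_0\cdot(1+z^{a+1})^u$. The second factor has nonnegative coefficients, so
$W_1^{(\nu)}(x)>0$ for these same $x$, whatever $u$ is. For $x\in[\delta,1/\delta]$
we use
\[
W_1^{(\nu)}(x)=\frac1a\sum_{\zeta^a=1}\zeta^{-\nu}\,W_0(\zeta x)\,(1+\zeta x^{a+1})^u.
\]
On this interval $W_0(x)$ has a positive lower bound, and
$|1+\zeta x^{a+1}|\le\kappa\,(1+x^{a+1})$ for $\zeta\ne1$, with a constant
$\kappa<1$. Thus the term $\zeta=1$ dominates when $u$ is large. We fix $u$ such that
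every $W_1^{(\nu)}$ is positive on $(0,\infty)$.

Each $W_1^{(\nu)}$ is then a power of $z$ times $f_\nu(z^a)$, with $f_\nu$ positive
on $[0,\infty)$. Let $W_2=W_1\cdot(1+z^a)^v$, of degree $m_2$. By Poincar\'e's
theorem, for large $v$ the coefficients of $W_2$ are nonnegative and, in each residue
class modulo $a$, the exponents that occur form an unbroken arithmetic progression.
We take $v$ so large that also $m_2\ge3a$. The coefficients of $W_2$ in the degrees
$a,\dots,2a-1$ are positive, because we have multiplied $W_0$ by a polynomial with
nonnegative coefficients and constant term $1$. By symmetry, so are those in the
degrees $m_2-2a+1,\dots,m_2-a$. Each of these two ranges meets every residue class.
Hence $W_2$ has positive coefficients in all the degrees $a,\dots,m_2-a$.

Finally, for a polynomial of degree $m\ge3a$, the property of having nonnegative
coefficients that are positive in the degrees $a,\dots,m-a$ is preserved under
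multiplication by $1+z^a$ or by $1+z^{a+1}$. In this way we reach every large degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Assertion (i) follows from Proposition~\ref{prop:det}, since
$\tau_{n-p}\simeq\tau_p\otimes\det$.

(ii) Choose $N\ge1$ with $I\subset\{0,\dots,N\}$ and let $j\le N+1$ be the smallest
element of $\N_0\smallsetminus I$. We apply Proposition~\ref{prop:construction} with
an admissible $A_0$, to be chosen below, and with the following data.
\begin{itemize}
\item If $j=0$, we take $s=1$ and $D=0$, and we compare $g=g_{\{1\}}$ with
$g'=g_\emptyset$.
\item If $j\ge1$, we take $s=2$ and $D=j$, we let $A_1$, $A_2$ be the hexagonal
blocks with polynomials $1+z^j+z^{2j}$ and $1-z^j+z^{2j}$, and we compare
$g=g_{\{1\}}$ with $g'=g_{\{2\}}$.
\end{itemize}
By \eqref{eq:PB} and \eqref{eq:difference}, in both cases
\[
\sum_{p=0}^n\big(Z_{\tau_p}(g)-Z_{\tau_p}(g')\big)z^p=\gamma\,h\,z^j\,W(z),\qquad
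W(z)=(1+z)^{K+2j}P_{A_0}(z),
\]
where $\gamma\in\{1,2\}$ and $n=\deg W+2j$. So $g$ and $g'$ are $p$-isospectral if
and only if $z^p$ does not occur in $z^jW(z)$.

Set $a=N+1$, so that $2a=L$. The series
$U(z)=\sum_{p\in\N_0\smallsetminus I}z^{p-j}$ lies in $1+z\Z[[z]]$. Its coefficients
are $0$ or $1$, and they are equal to $1$ in all degrees $\ge a$. By
Lemma~\ref{lem:witt}(i), there is a hexagonal $A$ with
\[
W_0(z):=(1+z)^{K+2j}P_A(z)\equiv U(z)\pmod{z^{2a}}.
\]
The polynomial $W_0$ satisfies the hypotheses of Lemma~\ref{lem:positive}. For large
$n$, let $Q$ be given by that lemma with $m=n-2j$. Then $Q$ is the polynomial of a
product of cubic blocks of sizes $a$ and $a+1$. We let $A_0$ be the direct product of
$A$ and these blocks, so that $W=W_0Q$.

Since $Q\equiv1\pmod{z^a}$, for $p<j+a$ the monomial $z^p$ occurs in $z^jW$ if and
only if $p\notin I$. For $j+a\le p\le n-j-a$ it always occurs, and neither $p$ nor
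$n-p$ lies in $I$. The remaining degrees follow because $z^jW$ has the same
coefficient in degrees $p$ and $n-p$. Thus $g$ and $g'$ are $p$-isospectral exactly
when $p\in I$ or $n-p\in I$.
\end{proof}

For Theorem~\ref{thm:equiv} we need the following facts from \cite[Thm.~1.3 and
Lemma~4.1]{LMR}. Let $\sigma_p$ be the $p$-exterior representation of $\Ot(n-1)$. For
$0\le p<n$, the irreducible unitary representations of $G=\Iso(\R^n)$ that contain
$\tau_p$ are a finite dimensional representation $\widetilde\tau_p$ and the induced
representations $\pi_{\sigma_p,\varrho}$ and $\pi_{\sigma_{p-1},\varrho}$, for
$\varrho>0$. The last family is absent when $p=0$. If $n_\Gamma(\pi)$ is the
multiplicity of $\pi$ in $L^2(\Gamma\backslash G)$, then $n_\Gamma(\widetilde\tau_p)$
is the $p$-th Betti number of $\Gamma\backslash\R^n$, and the eigenvalue
$4\pi^2\varrho^2$ has multiplicity
\[
n_\Gamma(\pi_{\sigma_p,\varrho})+n_\Gamma(\pi_{\sigma_{p-1},\varrho})
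\]
on $p$-forms.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Given two Bieberbach groups whose manifolds have the same Betti numbers, we set
$\delta_p(\varrho)=n_{\Gamma_1}(\pi_{\sigma_p,\varrho})-n_{\Gamma_2}(\pi_{\sigma_p,\varrho})$
and $\delta_{-1}=0$. By the facts just recalled,
\begin{equation}\label{eq:delta}
\begin{aligned}
\text{$p$-isospectrality}&\iff\delta_p+\delta_{p-1}=0,\\
\text{$\tau_p$-equivalence}&\iff\delta_p=\delta_{p-1}=0.
\end{aligned}
\end{equation}
If (a) holds, then $\delta_{p-1}=0$ whenever $p-1\in E'$, and $\delta_p=0$ whenever
$p+1\in E'$. Hence (b) follows from \eqref{eq:delta}.

Now assume (b). We set $w_{-1}=0$ and we define integers $w_0,\dots,w_N$
successively. If $p\in E$ or $p+1\in E$, we put $w_p=0$. Otherwise, we put
$w_p=-w_{p-1}$ if $p\in I$, and we choose any $w_p\notin\{0,-w_{p-1}\}$ if
$p\notin I$.

We claim that, for $-1\le p\le N$, we have $w_p=0$ if and only if $p\in E'$ or
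$p+1\in E'$. By induction, the only case to check is $p\in I\smallsetminus E$. There
(b) gives $p-1\notin E'$ and $p+1\notin E'$, so $w_p=-w_{p-1}\ne0$, as claimed.

By the claim and the second condition in (b), $w_p=w_{p-1}=0$ if and only if
$p\in E$. Also, $w_p+w_{p-1}=0$ for every $p\in I$. If $p\notin I$ then
$w_p+w_{p-1}\ne0$: this holds by the choice of $w_p$ when $p+1\notin E$, and when
$p+1\in E$ we have $w_p=0$ and $w_{p-1}\ne0$, since $p\notin E$.

We apply Theorem~\ref{thm:main} with $\ell_2=0$ and with a linear form $\ell_1$ such
that $\ell_1(\tau_p)=w_p+w_{p-1}$ for $0\le p\le N$. The two metrics live on the same
manifold, so the Betti numbers agree. By \eqref{eq:main}, for $\mu=4\pi^2\varrho^2$
we have
\[
\delta_p(\varrho)+\delta_{p-1}(\varrho)=(w_p+w_{p-1})\,h_\mu\qquad(0\le p\le N).
\]
By induction on $p$ we get $\delta_p(\varrho)=w_ph_\mu$. Since $h_\mu\ne0$ for some
$\mu>0$, assertion (a) follows from \eqref{eq:delta}.
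\end{proof}

\end{document}
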